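# Instability of Black Holes with Scalar Hair in (2+1) dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growing modes of nonrotating and rotating black holes with scalar hair in (2+1) dimensions are counted for an arbitrary potential with scale-invariant boundary conditions. Every nonextremal, circularly-symmetric hairy black hole is unstable. For a given horizon radius, the number of growing modes with each angular number is independent of the angular momentum.

## I. Introduction

Since the discovery of the Bañados–Teitelboim–Zanelli (BTZ) solution [1], three-dimensional gravity has been a convenient setting for asking when a black hole can carry a matter field.

In (3+1) dimensions, nonnegative potentials admit no asymptotically flat spherical scalar hair [2]. Negative potentials do admit hair, but the examples with anti-de Sitter (AdS) invariant boundary conditions tested numerically in Refs. [3,4] are unstable. Buchel [4] asked for a stable and thermodynamically dominant hairy black brane. His recent candidate [5] uses a Gauss–Bonnet coupling.

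In three dimensions, Degura, Sakamoto and Shiraishi [6] constructed hairy black holes numerically for a quadratic potential ending at a wall. They found a critical coupling and several ratios that do not depend on the angular momentum. They left open both the stability and the case of smooth potentials. Exact solutions for smooth potentials are known [7–9], as are thermodynamic relations valid for any potential [10,11].

Less is known about stability. Martínez [12] found growing circular perturbations of the static solution of Ref. [7]. Master equations for static backgrounds are given in Ref. [13]. Dias, Sola Gil and Santos [14] analyzed a test field on the BTZ black hole with double-trace boundary conditions. We know of no result for a general potential, and no treatment of noncircular perturbations of a rotating hairy black hole that includes the metric.

Here we count all growing modes. With $8\pi G=1$, the action is

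$$S=\int d^3x\sqrt{-g}\left[\tfrac12\mathcal R-\tfrac12(\nabla\phi)^2-V(\phi)\right].\tag{1}$$

We consider solutions

$$ds^2=d\rho^2+g_{ij}(\rho)\,dx^idx^j,\qquad x^i=(t,\theta),\qquad r^2=g_{\theta\theta},\tag{2}$$

with nonconstant $\phi(\rho)$. A prime means $d/d\rho$. There is a regular nonextremal horizon at $\rho=0$, with radius $r_H$, temperature $T$ and scalar value $\phi_H$. At infinity $g_{ij}/r^2\to\mathrm{diag}(-1,1)$ and $r'/r\to1/\ell$. Two cases are allowed.

(i) $V$ is smooth, and $r^\Delta\phi'$ has a finite nonzero limit for some $\Delta>0$. Perturbations obey $\delta g_{ij}=O(1)$ and

$$\delta\phi=O(r^{-\Delta})\quad(\Delta\ge1),\qquad \delta\phi=\epsilon(t,\theta)\,r\partial_r\phi+o(r^{\Delta-2})\quad(\Delta<1).\tag{3}$$

The first is the Dirichlet condition. The second is the linearized form of the scale-invariant mixed condition satisfied by the background, as in Refs. [8,11].

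(ii) $V$ is smooth up to an infinite wall at $\phi_B$, as in Ref. [6]. The field reaches the wall at $r=r_B$ with $\phi'=0$ and stays there. A displacement of this free boundary preserves $\phi=\phi_B$ and $d\phi=0$ on it, so $\delta\phi(r_B)=0$.

A *growing mode* is a solution of the linearized Einstein and scalar equations proportional to $e^{-i\omega t+im\theta}$, with $\mathrm{Im}\,\omega>0$, that obeys these conditions and is smooth on the future horizon. We count modes with multiplicity, modulo gauge transformations of the exterior.

**Main result.** *Let $n$ be the number of zeros of $\phi'$ strictly between the horizon and infinity (or the wall). There are numbers $\nu_1>\dots>\nu_N>0$, depending only on $V$ and $\phi_H$, with $N\ge n+1$, such that for every angular momentum*

$$\#\{\text{growing modes with angular number }m\}=\#\{j:\ |m|<\nu_jr_H\}.\tag{4}$$

*In particular, there is always a growing circular mode.*

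In Sec. II we derive the perturbation equation for nonrotating black holes and define the $\nu_j$. In Sec. III we add rotation, prove Eq. (4) and bound the growth rate. Sec. IV treats the model of Ref. [6], and Sec. V concludes.

## II. Perturbations of nonrotating black holes with scalar hair

We write the nonrotating metric as

$$ds^2=d\rho^2-a^2d\tau^2+b^2dx^2.\tag{5}$$

For now $(\tau,x)=(t,\theta)$. With $f=\phi'$ and $w=ab$, the field equations are

$$(wf)'=wV_\phi,\qquad (wa'/a)'=(wb'/b)'=-2wV,\qquad a'b'/w=\tfrac12f^2-V.\tag{6}$$

In case (ii) the first equation applies only for $r<r_B$.

It follows that $ba'-ab'$ is a constant, $c=a'(0)b_H>0$, where $b_H=b(0)$. We use the coordinate $z=-\int_\rho^\infty d\rho/w$, and a dot means $d/dz$. The horizon lies at $z=-\infty$, where $e^{cz}\sim\rho$. The *outer end* $z_e$ is infinity in case (i) and the wall in case (ii). Equations (6) give

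$$a^2=we^{cz},\qquad b^2=we^{-cz},\qquad (w'/w)'=-c^2/w^2-2f^2,\tag{7}$$

$$\ddot f=(w^2V_{\phi\phi}+c^2+2w^2f^2)f.\tag{8}$$

The zeros of $f$, including those at the horizon and the wall, are simple in $\rho$, since otherwise $\phi$ would be constant. In particular $n$ is finite.

A mode proportional to $e^{iu}$, with $u=kx-\varpi\tau$, is invariant under $\xi=k\partial_\tau+\varpi\partial_x$. We define

$$Y=g(\xi,\xi)=\varpi^2b^2-k^2a^2,\qquad P=Y'/w,\qquad Q=2Y/P,\qquad X=Y+c^2.\tag{9}$$

By Eq. (7), every constant combination $Y$ of $a^2$ and $b^2$ obeys

$$\dot Y=w^2P,\qquad \dot P=-2f^2Y,\qquad \dot Q=2w^2+f^2Q^2.\tag{10}$$

Subscripts $a,b,r$ on $P$ and $Q$ refer to $Y=a^2,b^2,r^2$. Both $P_a$ and $P_b$ are finite at the horizon and decrease to $2/\ell$. Since $b>a$, we have

$$2/\ell\le P_a\le P_b,\qquad b^2P_a-a^2P_b=2c.\tag{11}$$

Suppose that $\mathrm{Im}\,\varpi>0$ and that $k/\varpi$ is either nonreal or in $(-1,1)$. All growing modes will be of this kind. Then $P$ and $Y/b^2$ are bounded away from zero. For a metric perturbation $h$, the quantity

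$$\psi=\delta\phi-f\,h(\xi,\xi)/Y'\tag{12}$$

is gauge invariant.

Choose a linear coordinate $y$ with $\xi=\partial_y$, and put $R=\sqrt Y$. A radial shift removes $h(\xi,\xi)$, and tangential shifts remove $h_{\rho i}$. The perturbed metric then takes the form

$$ds^2=-e^{-2\alpha}F\,du^2+F^{-1}dR^2+R^2(dy-\mathcal A\,du)^2,$$

with all functions depending on $(u,R)$ only. These coordinates may be complex. This is harmless, because for a mode the steps below are algebraic manipulations of ordinary differential equations in $\rho$.

The field equations are $\Box\phi=V_\phi$ and

$$\begin{aligned}&R^3e^\alpha\mathcal A_R=j_0=\text{const},&&F_u=-2RF\phi_u\phi_R,\\&\alpha_R=-R(\phi_R^2+e^{2\alpha}\phi_u^2/F^2),&&(e^{-\alpha}F)_R=-e^{-\alpha}\left(2RV+\frac{j_0^2}{2R^3}\right).\end{aligned}\tag{13}$$

The remaining Einstein equation follows from the Bianchi identity.

Denote first-order amplitudes by a subscript 1, and set $B=2R\phi_R=2fQ/w$. The constant $j_0$ cannot have a perturbation proportional to $e^{iu}$. The first three equations therefore give

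$$F_1=-FB\psi,\qquad \alpha_1'=-B\psi',\qquad \mathcal A_1'=-\mathcal A'\alpha_1,\tag{14}$$

and the fourth then holds identically. Using the fourth, the scalar equation reads

$$F(\phi_{RR}+\phi_R/R)-\left(2RV+\frac{j_0^2}{2R^3}\right)\phi_R-V_\phi=e^\alpha(e^\alpha\phi_u/F)_u.$$

Its linearization is $\Box(\psi e^{iu})=[V_{\phi\phi}+(wfB)'/w]\psi e^{iu}$, that is,

$$\ddot\psi=(U-Y)\psi,\qquad U=w^2V_{\phi\phi}+2\frac{d}{dz}(f^2Q).\tag{15}$$

Conversely, each solution of Eq. (15) gives the metric perturbation

$$h=e^{iu}\left[B\psi\,d\rho^2+(2\alpha_1+B\psi)\frac{w^2}{Y}du^2-2\mathcal A_1\,\xi^\flat du\right],\tag{16}$$

where $\xi^\flat$ is the one-form dual to $\xi$. The integration constants in $\alpha_1$ and $\mathcal A_1$ correspond to shifts of $u$ and $y$ by multiples of $e^{iu}$. Thus $\psi=0$ means pure gauge. We may also choose the constants separately at the two ends and join the choices by a cut-off gauge transformation.

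Equation (15) has a useful first-order form. For any function $\psi$, put

$$\Theta=\psi/f,\qquad \Xi=f\dot\psi-\dot f\psi-f^3Q\psi.$$

Equations (8) and (10) give the identity

$$\dot\Xi+f^2Q\,\Xi=f\,[\ddot\psi-(U+c^2)\psi].\tag{17}$$

Hence Eq. (15) is the case $\Lambda=1$ of the system

$$\dot\Theta=f^2Q\,\Theta+\Lambda\,\Xi/f^2,\qquad \dot\Xi=-f^2X\,\Theta-f^2Q\,\Xi.\tag{18}$$

The function $\chi=f/P$ has $\Xi=0$, so $\ddot\chi=(U+c^2)\chi$. For a solution of Eq. (15),

$$\Xi/P=\chi\dot\psi-\dot\chi\psi,\qquad \frac{d}{dz}(\Xi/P)=-X\chi\psi.\tag{19}$$

Next we examine the outer end. We allow general coefficients in Eq. (18), with $Q,X=O(w)$ and $1\le\Lambda=1+O(wf^4)$ there. In both cases (i) and (ii), $\Lambda$ is integrable near $z_e$ and $\int_z^{z_e}wf^2dz=O(f^2)$.

Integrating Eq. (18) from $z_e$ gives, for small $\varepsilon$ and on a short enough interval, a contraction in the norm $\sup(|\Theta|+\varepsilon|\Xi|/f^2)$. Its fixed point is the *outer solution*,

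$$\Theta\to1,\qquad \Xi=O(f^2).\tag{20}$$

It is analytic in any parameter on which the coefficients depend analytically.

A second solution has $\Theta_2=\Theta\int^z\Lambda f^{-2}\Theta^{-2}dz$ and $\Theta\Xi_2-\Theta_2\Xi=1$. Dominated convergence gives $\Theta_2\Xi\to0$, so $\Xi_2\to1$. Thus the condition $\Xi\to0$ selects exactly the multiples of the outer solution.

This is the physical boundary condition. In case (ii), $\Xi=-\dot f\psi$ at the wall, which proves the claim. In case (i), note that $r^2/w=1+O(r^{-2})$ and that $YP_r-r^2P$ is constant by Eq. (10). Hence $\chi$ is a constant multiple of $r\partial_r\phi\,[1+O(r^{-2})]$. Moreover,

$$\psi-\delta\phi=O(r^{-\Delta-2}),\qquad (\psi/\chi)'=(P\Theta)'=P\Xi/(wf^2).$$

The last expression is $O(r^{-2})$ for the outer solution and of exact order $r^{2\Delta-2}$ for any independent solution. So only the outer solution obeys Eq. (3).

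Its metric perturbation also decays. We have

$$(2\alpha_1+B\psi)'=-B^2\left(\frac{wP\Theta}{4Y}\right)'=O(f^2/w),\qquad \mathcal A'\propto w/Y^2.$$

Taking $\alpha_1$ and $\mathcal A_1$ to vanish at infinity, we get $h_{ij},h_{\rho\rho}=O(f^2)$ and $h_{\rho i}=0$. This satisfies the Brown–Henneaux conditions for $\Delta\ge1$, and their relaxed form [8] for $\Delta<1$. In case (ii), $h$ can be taken to vanish beyond the wall.

At the horizon, $U=O(\rho^2)$ and $Y=\varpi^2b_H^2+O(\rho^2)$. The perturbation can be smooth only for the *ingoing solution* $\psi\sim e^{-i\varpi b_Hz}$. This solution is $\rho^p$ times a smooth function of $\rho^2$, where $p=-i\varpi b_H/c$.

To see that it is smooth, take $\alpha_1=\mathcal A_1=0$ at the horizon. By Eq. (14), $\alpha_1+B\psi$ and $\mathcal A_1$ are $\rho^{p+2}$ times smooth functions of $\rho^2$. Write $du=dv+(R/w)d\rho$, with $R(0)=\varpi b_H$. The quantities $dv$, $\rho\,d\rho$ and $e^{iu}\rho^p$ are smooth on the future horizon. In Eq. (16) the coefficient of $d\rho^2$ becomes $2(\alpha_1+B\psi)$, and every term is smooth.

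Growing modes are therefore the zeros of the Wronskian of the outer and ingoing solutions. The multiplicity of a mode is the order of the zero.

We shall need a change of variables. If $(\Theta,\Xi)$ solves Eq. (18) with $\Lambda=1$, then for any function $\sigma$ the pair $(\Theta+\sigma\Xi,\Xi)$ solves it with $Q$ and $\Lambda$ replaced by

$$\hat Q=Q-\sigma X,\qquad \Lambda=1+f^2\left[\dot\sigma-f^2(Q+\hat Q)\sigma\right].\tag{21}$$

Wronskians are unchanged.

**Lemma.** *Let $\psi$ be a real outer solution, with $U-Y=O(e^{2cz})$ at the horizon. If $\sigma$ is real, smooth and bounded, and $\Lambda>0$, then $\psi$ and $\psi+\sigma f\Xi$ have the same number of zeros in $(-\infty,z_e)$.*

*Proof.* For $0\le s\le1$ consider the plane curves

$$(\Psi_s,\Sigma_s)=(\psi,\ \dot\psi-f^2Q\psi)+s\sigma\Xi\,(f,\dot f).$$

Since $\Xi=f\Sigma_s-\dot f\Psi_s$, no curve passes through the origin.

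Near the outer end, $\Psi_s\neq0$ for all $s$, by Eq. (20). The same holds near the horizon. There $\psi$ is asymptotic to a nonzero affine function of $z$, while $f\Xi=O(|z|e^{2cz})$.

At a zero of $\Psi_0$ we have $\dot\Psi_0=\Sigma_0$, and at a zero of $\Psi_1$ we have $\dot\Psi_1=\Lambda\Sigma_1$. Both curves thus cross the axis $\Psi=0$ always in the same rotational sense. The number of crossings is then fixed by the winding, which the homotopy preserves. ∎

We also use Sturm's oscillation theorem [15]. Consider a real Sturm–Liouville problem with separated boundary conditions that selects the principal (here, bounded or decaying) solution at one end. The number of eigenvalues below a given value equals the number of interior zeros of the solution, at that value, that obeys the condition at the other end. The condition $\Xi\to0$ is of the required type: it says that the Wronskian with a fixed real outer solution tends to zero.

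Now put $\varpi=0$ in Eq. (15). Then $Q=Q_a$, and we obtain the eigenvalue problem

$$-\ddot\psi+U_a\psi=-k^2a^2\psi,\tag{22}$$

with $\psi$ bounded at the horizon and $\Xi\to0$ at the outer end. At $k=0$ the outer solution has a finite number $N$ of zeros. Hence there are exactly $N$ negative eigenvalues $-k_j^2$, and we define

$$\nu_j=k_j/b_H.$$

The background is fixed by $\phi_H$ up to a common rescaling of $a$ and $b$, which leaves $\nu_j$ unchanged. By Sturm's theorem, the number of zeros of the outer solution at real $k$ is

$$\mathcal Z(k)=\#\{j:\ |k|<\nu_jb_H\}.\tag{23}$$

It remains to bound $N$. We compare with the derivative of the profile, a classical device for semilinear equations [16]. The factor $1/P$ in $\chi$ takes care of gravity.

Take $k=0$ and $\chi=f/P_a$. The Wronskian $W=\chi\dot\psi-\dot\chi\psi$ vanishes at the horizon and at the outer end, and Eq. (19) gives $\dot W=-c^2\chi\psi$. The zeros of $f$ divide the line into $n+1$ intervals.

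Suppose that $\psi$ has no zero inside one of them, and choose signs so that $\chi,\psi>0$ there. Then $W\le0$ at its left end and $W\ge0$ at its right end, although $W$ strictly decreases. This is impossible. Therefore

$$N\ge n+1.\tag{24}$$

## III. Growing modes of rotating black holes with scalar hair

Every rotating solution is locally a boosted static one. This reflects the $SL(2,\mathbb R)$ symmetry used in Ref. [10]. We give the short argument.

Let $\mathsf g=(g_{ij})$ and $w=\sqrt{-\det\mathsf g}$. The tangential Einstein equations say that the traceless part $C$ of $w\,\mathsf g^{-1}\mathsf g'$ is constant. Thus $\mathsf g=w\,\eta\,e^{Cz}$, with $\eta=\mathrm{diag}(-1,1)$.

The radial constraint is $w'^2+\det C=w^2(2f^2-4V)$. At the horizon it shows that $C$ has eigenvalues $\pm c$, with $c=w'(0)$. The eigenvectors are $\eta$-orthogonal because $\eta C$ is symmetric. The eigenvector for $-c$ keeps a nonzero norm at the horizon, so it is spacelike.

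We recover Eq. (5) with

$$\tau=\gamma(t-\Omega\theta),\qquad x=\gamma(\theta-\Omega t),\qquad \gamma=(1-\Omega^2)^{-1/2},$$

where $|\Omega|<1$ is the angular velocity of the horizon. In particular,

$$r^2=\gamma^2(b^2-\Omega^2a^2),\qquad r_H=\gamma b_H,\qquad c=2\pi Tr_H.\tag{25}$$

A mode $e^{-i\omega t+im\theta}$ has

$$\varpi=\gamma(\omega-m\Omega),\qquad k=k_0-\Omega\varpi,\qquad k_0=m/\gamma.\tag{26}$$

For a growing mode, $k/\varpi$ is nonreal or equals $-\Omega$, so Sec. II applies. However, $k$ is now complex, and static modes with real $k$ cannot simply be boosted. Since $k_0/b_H=m/r_H$, Eq. (4) is the statement that there are $\mathcal Z(k_0)$ growing modes.

We begin with $m=0$. Then $Y=\omega^2r^2$ and $Q=Q_r$, and Eq. (15) becomes the self-adjoint problem

$$-\ddot\psi+U_r\psi=\omega^2r^2\psi.\tag{27}$$

Growing modes have $\omega=i\Gamma$. Their number is the number of zeros of the outer solution at $\omega=0$.

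To compare with Eq. (22) at $k=0$, take $\sigma=(Q_a-Q_r)/c^2$ in Eq. (21). This function is bounded, being a constant divided by $P_aP_r$. Here $X=c^2$, so $Q_a$ is transformed into $Q_r$. Equation (10) gives $\dot\sigma=f^2(Q_a+Q_r)\sigma$, so $\Lambda=1$. By the Lemma there are exactly $N$ growing circular modes.

The function $\chi=f/P_r$ obeys the boundary conditions of Eq. (27) and satisfies $-\ddot\chi+U_r\chi=-c^2\chi$. It is not an eigenfunction. The variational principle therefore bounds the largest growth rate:

$$\Gamma_{\max}^2>(2\pi T)^2\,\frac{r_H^2\int\chi^2dz}{\int r^2\chi^2dz}.\tag{28}$$

If $n=0$, neither $\chi$ nor the fastest mode $\psi$ changes sign. Equation (19) gives $\int(c^2-\Gamma_{\max}^2r^2)\chi\psi\,dz=0$. Since $r>r_H$ outside the horizon,

$$\Gamma_{\max}<2\pi T\qquad(n=0).\tag{29}$$

Now let $m\ne0$. The potential $U$ depends on $\varpi$ and has poles at the zeros of $P$. We remove them by a transformation in the spirit of Zerilli's [17].

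At fixed $z$, both $P$ and $X$ are real quadratic polynomials in $\varpi$. We write

$$X=X_0+\varpi X_1+\varpi^2X_2,\qquad X_0=c^2-k_0^2a^2,\quad X_1=2\Omega k_0a^2,\quad X_2=b^2-\Omega^2a^2.$$

The leading coefficient of $P$ is $P_2=P_b-\Omega^2P_a>0$. Its roots are

$$\varpi_\pm=\pm\frac{qk_0}{1\pm\Omega q},\qquad q=\sqrt{P_a/P_b}\le1.$$

They are real, bounded and uniformly separated. At either root, Eq. (11) gives $Y=2ck^2/P_b>0$, and hence $X>0$.

Let $\beta=\beta_0+\varpi\beta_1$ be the linear polynomial equal to $2Y/X$ at both roots. Its coefficients are real, smooth and bounded. We take $\sigma=\beta/P$ in Eq. (21). Then

$$\hat Q=\frac{2Y-\beta X}{P}=Q_0+\varpi Q_1$$

is a real linear polynomial, with coefficients $O(w)$ at the outer end. Also,

$$\Lambda=1+f^2\,\frac{\dot\beta-f^2\beta\hat Q}{P}.$$

Differentiate $2Y=\beta X+\hat QP$ with respect to $z$, and use Eq. (10). At the roots of $P$ this gives

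$$X\dot\beta=2f^2Y\hat Q=f^2\beta X\hat Q.$$

Thus the quadratic $\dot\beta-f^2\beta\hat Q$ is a multiple of $P$. The factor follows from the leading coefficients, which obey $\beta_1X_2+Q_1P_2=0$. We obtain

$$\Lambda=1+f^4Q_1^2/X_2\ \ge1.\tag{30}$$

This does not depend on $\varpi$.

For $\Psi=\psi+\sigma f\Xi$ and $A=\dot f/f+f^2\hat Q$, the system (18) becomes $\dot\Psi-A\Psi=\Lambda\Xi/f$ together with

$$\frac{d}{dz}\frac{\dot\Psi}{\Lambda}=\mathcal W\Psi,\qquad \mathcal W=\frac{d}{dz}\frac A\Lambda+\frac{A^2}\Lambda-X.\tag{31}$$

The potential $\mathcal W$ is a real quadratic polynomial in $\varpi$. It is smooth at the zeros of $f$, because $\ddot f/f$ is smooth and $\dot\Lambda=O(f^3)$. At the horizon, Eq. (8) gives

$$\mathcal W=-\varpi^2b_H^2+O(e^{2cz}),\qquad \Lambda=1+O(e^{4cz}).$$

For $\mathrm{Im}\,\varpi>0$, the transformation maps the ingoing and outer solutions to those of Eq. (31).

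The terms linear in $\varpi$ are due to rotation. We show that they do not affect the count, following the idea of the Kelvin–Tait–Chetaev theorem of mechanics [18].

Replace $Q_1$ and $X_1$ by $sQ_1$ and $sX_1$, with $0\le s\le1$, keeping $\Lambda$ fixed. The behavior at both ends retains its form. Let $\Psi_{\rm out}$ be the outer solution, let $\Psi_{\rm in}\sim e^{-i\varpi b_Hz}$ be the ingoing solution, and let $\mathcal F_s(\varpi)$ be their Wronskian.

Since the corrections at the horizon decay exponentially, $\mathcal F_s$ is analytic for $\mathrm{Im}\,\varpi>-c/b_H$. It is also continuous in $s$. We must exclude zeros that cross the real axis or escape to infinity.

For real $\varpi\neq0$, the solution $\Psi_{\rm out}$ is real. The solutions $\Psi_{\rm in}$ and $\bar\Psi_{\rm in}$ have a Wronskian of modulus $2|\varpi|b_H$. Expanding in them gives

$$|\Psi_{\rm out}|\le\frac{|\mathcal F_s(\varpi)|}{|\varpi|\,b_H}\,|\Psi_{\rm in}|.$$

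As $\Psi_{\rm out}$ never vanishes identically, $\mathcal F_s$ has no real zero other than $\varpi=0$. A zero there is simple, by the same inequality. Since $\mathcal F_s(0)$ is independent of $s$, this zero is present for all $s$ or for none.

Next let $\Psi$ be a mode with $\mathrm{Im}\,\varpi>0$, and fix $z_1<z_e$ beyond the last interior zero of $f$. Multiply Eq. (31) by $\bar\Psi$ and integrate. The term at the outer end is $\bar\Psi\Xi/f$, which tends to zero. We find

$$\begin{aligned}0={}&\int_{-\infty}^{z_1}\left(\frac{|\dot\Psi|^2}\Lambda+\mathcal W|\Psi|^2\right)dz-\left.\frac A\Lambda|\Psi|^2\right|_{z_1}\\&+\int_{z_1}^{z_e}\left(\frac{(\dot{\bar\Psi}-A\bar\Psi)(\dot\Psi-A\Psi)}\Lambda-X|\Psi|^2\right)dz.\end{aligned}\tag{32}$$

Expanding $A$, $X$ and $\mathcal W$ in $\varpi$, this reads $I_0+\varpi I_1-\varpi^2I_2=0$ with real $I_0,I_1,I_2$. The integrals converge by Eqs. (20) and (30). Moreover,

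$$I_2=\int\left(X_2-\frac{s^2f^4Q_1^2}{\Lambda}\right)|\Psi|^2dz\ \ge\int\frac{X_2}\Lambda|\Psi|^2dz,$$

and $X_2/\Lambda$ has a positive lower bound.

We also have $I_0\ge-\mathrm{const}\int|\Psi|^2dz$, with a constant independent of $s$ and $\varpi$. Indeed, $X_0\le c^2$, the coefficients on $(-\infty,z_1]$ are bounded, and the term at $z_1$ is controlled by the first integral through the trace inequality.

A nonreal root of a real quadratic obeys $|\varpi|^2=-I_0/I_2$. All zeros in the upper half plane therefore lie in a fixed disc.

By the argument principle, applied to $\mathcal F_s/\varpi$ if $\mathcal F_s(0)=0$, the number of these zeros is independent of $s$.

At $s=0$, Eq. (31) is a self-adjoint Sturm–Liouville problem with weight $X_2$ and eigenvalue $\varpi^2$. The zeros in the upper half plane are simple and correspond to its negative eigenvalues. Their number equals the number of zeros of $\Psi_{\rm out}$ at $\varpi=0$.

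At $\varpi=0$, the function $\sigma=-\beta_0/(k_0^2P_a)$ is real and bounded, and $\psi$ solves Eq. (22) with $k=k_0$. By the Lemma, the number of zeros is $\mathcal Z(k_0)$.

In summary, there are exactly $\mathcal Z(k_0)$ growing modes for every $m$ and every $|\Omega|<1$. Together with Eqs. (23) and (24), this proves the main result.

## IV. Black holes with scalar hair in the wall potential

The model of Ref. [6] has $V=-\mu^2\phi^2/2$ below a wall at $\phi_B>0$. The cosmological constant outside the hair is $-\lambda=-\mu^2\phi_B^2/2$. We set $\mu=1$ and write

$$\phi=-E\cos\vartheta,\qquad f=E\sin\vartheta,\qquad D=c/w.$$

By Eq. (6), $K=w'/w=\sqrt{D^2+2E^2}$, and

$$E'=-KE\sin^2\vartheta,\qquad D'=-KD,\qquad \vartheta'=1-K\sin\vartheta\cos\vartheta.\tag{33}$$

Since $E$ strictly decreases, the field can touch the wall only at its first maximum, and $\phi_H$ must be negative. Thus $n=0$, and $\vartheta$ runs from $0$ to $\pi$.

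At the horizon $\vartheta'=1/2$. At a first zero of $\vartheta'$ we would have $\vartheta''=-K'/K>0$, which is impossible. So $\vartheta'>0$ throughout.

The value $\vartheta=\pi$ is reached at finite $\rho$. Indeed, $\vartheta'\ge1$ between $\pi/2$ and $\pi$. If $\vartheta$ stayed below $\pi/2$, Eq. (33) would force $E,D\to0$ and hence $\vartheta'\to1$, a contradiction.

Let $\partial$ denote the derivative with respect to $|\phi_H|$. At fixed $\vartheta$, put $p_1=\partial\ln E$ and $p_2=-\partial\ln D$. Equation (33) gives

$$\frac{dp_2}{d\vartheta}=\frac{2E^2p_1-D^2p_2}{K\vartheta'^2},\qquad \frac{dp_1}{d\vartheta}=-\sin^2\vartheta\,\frac{dp_2}{d\vartheta}.$$

At the horizon $p_1=1/|\phi_H|$. Also $p_2=0$ there, because $D\vartheta\to1/2$ for every $\phi_H$.

The first equation makes $p_2$ positive as long as $p_1>0$. The second keeps $p_1$ positive as long as $p_2>0$. Hence $p_1>0$ up to the wall, and $\phi_B=E|_{\vartheta=\pi}$ strictly increases with $|\phi_H|$.

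This function tends to zero with $\phi_H$. It is also bounded: for $\vartheta<\pi/2$ we have $d(1/E)/d\vartheta\ge\sqrt2\sin^2\vartheta$, so $\phi_B<2\sqrt2/\pi$.

Therefore there is a finite critical value $\lambda_c$ such that *exactly one hairy profile exists for $0<\lambda/\mu^2<\lambda_c$, and none for $\lambda/\mu^2\ge\lambda_c$.* Each profile gives one black hole for every $r_H$ and $\Omega$. The numerical estimate of Ref. [6] is $\lambda_c\approx0.042$.

Finally we determine $N$. For the static family at fixed $b_H$, let $\psi=\partial\phi$, now taken at fixed $b$. Integrating the linearized last equation of (13) from the horizon again gives $F_1=-FB\psi$. So $\psi$ solves Eq. (27) with $\Omega=\omega=0$.

Since $\partial f=\psi'-f^2Q_b\psi/w$, we have $\Xi=w(f\,\partial f-f'\partial\phi)$. This combination is unchanged if the derivatives are taken at fixed $\vartheta$. Thus

$$\Xi=wp_1E^2\vartheta'>0.$$

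At any zero of $\Theta$, Eq. (18) now gives $\dot\Theta>0$. Hence $\psi$ has at most one zero.

The outer solution is independent of $\psi$ and vanishes at $N$ interior points and at the wall. By Sturm's separation theorem, $\psi$ has at least $N$ zeros. With Eq. (24), this gives $N=1$.

*Every black hole of Ref. [6] thus has exactly one growing mode for each $|m|<\nu_1r_H$, and no others.* By Eqs. (28) and (29), the circular growth rate satisfies

$$2\pi T\,\frac{r_H}{r_B}<\Gamma<2\pi T.\tag{34}$$

## V. Conclusion

We have shown that no potential can stabilize a nonextremal, circularly-symmetric black hole with a minimally coupled real scalar field in (2+1) dimensions, under the boundary conditions (i) or (ii). Rotation does not even change the number of growing modes at a given horizon radius. This extends to the unstable modes the independence of angular momentum noticed in Ref. [6].

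The result covers the exact solutions of Refs. [8,9] for all parameters and spins. Their hair is monotonic, so their circular modes grow more slowly than $2\pi T$.

Scale invariance of the boundary condition is essential to the proof. Double-trace conditions, for which hairy black holes can have more entropy than the BTZ black hole [14], are not covered. Nor have we treated extremal horizons, a leading logarithmic fall-off or the nonlinear evolution.

At $r_H=|m|/\nu_j$ a noncircular mode has $\omega=m\Omega$, much as at the Gregory–Laflamme threshold [19]. Whether black holes without circular symmetry branch off there remains to be studied.
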